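\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\td}{tr.deg}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\begin{document}

\title{When Krull's Principal Ideal Theorem holds universally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask over which commutative rings every finitely generated algebra satisfies Krull's Principal Ideal Theorem. For a ring with Noetherian prime spectrum we give a necessary and sufficient condition that involves only the ideals and valuations of the ring itself, and we extend Ratliff's theory of universally catenary rings to this setting. For a local ring with finitely generated maximal ideal $M$, with no assumption on the spectrum, the condition is that the $M$-adic closure of every ideal lie in its integral closure. In this case it is also equivalent to the validity of the Mori--Nagata Theorem for all finitely generated algebras. MSC 2020: 13C15, 13B22, 13A18
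\end{abstract}

\maketitle

\section{Introduction}

In a Noetherian ring, no prime ideal of height two or more is minimal over a principal ideal. This is Krull's Principal Ideal Theorem (PIT). More generally, his Height Theorem bounds by $n$ the height of a prime ideal minimal over $n$ elements. Much of the force of these theorems comes from the Hilbert Basis Theorem, which makes them available in every quotient, polynomial extension and affine blow-up of the ring. We say that a ring $R$ satisfies one of them {\it universally} if its conclusion holds in every finitely generated $R$-algebra.

Outside the Noetherian world, the PIT has mostly been studied one class of rings at a time; see \cite{BAD} for Mori domains and \cite{DS} for pullbacks. Anderson, Dobbs, Eakin and Heinzer \cite{ADEH} proved the Height Theorem for domains integral over a Noetherian domain. They also showed that it can fail in a Krull domain, and that it can be lost in a finite birational extension. Olberding \cite{Olb} asked what remains of the PIT for an arbitrary local ring with finitely generated maximal ideal $M$. He proved that if $M$ is the radical of the ideal generated by a nonzerodivisor and $\bigcap_k M^k=0$, then some integral overring has a maximal ideal of height one. As the examples collected in \cite[Section 4]{Olb} show, $M$ itself may have larger height.

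Our aim is to find exactly when the full theorem holds universally. Write $\overline I$ for the integral closure of an ideal $I$. We say that a pair $(a,I)$, with $a\in R$ and $I$ a finitely generated ideal, {\it isolates} a prime ideal $P$ if $P$ is minimal over $(\overline I:_R a)$. The condition we need is the following.

\medskip

\noindent{\bf Rank Criterion.} {\it Whenever $I$ is generated by $n\geq 0$ elements and $(a,I)$ isolates $P$, every valuation $v$ on $R$ with center $P$ and $v(a)<v(I)$ has rank at most $n$.}

\medskip

For $a=1$ this is the Height Theorem in $R$, with height measured by valuations. That case is not enough (Example~\ref{example}); the embedded primes of $\overline I$ supply what is missing. We answer three questions.

\smallskip

{\it First question. Which rings satisfy the PIT universally?} In Theorem~\ref{main} we prove that {\it a ring with Noetherian spectrum satisfies the PIT universally if and only if it satisfies the Rank Criterion.} Such a ring satisfies the Height Theorem universally as well. In particular, the Rank Criterion passes to finitely generated algebras, so it has a Hilbert Basis Theorem of its own. The hypothesis on the spectrum cannot simply be omitted (Remark~\ref{spectrum}).

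\smallskip

{\it Second question. When do heights also behave as they do in geometry?} Ratliff \cite{R1,R2} showed that a Noetherian domain is universally catenary if and only if it satisfies the dimension formula, and he characterized these domains by the unmixedness of integral closures of ideals; see also McAdam \cite{McA}. Theorem~\ref{ratliff} carries this over to domains with Noetherian spectrum: {\it all finitely generated algebras are catenary and satisfy the PIT if and only if every prime isolated by an $n$-generated ideal has valuative height at most $n$.} This applies, for instance, to all Krull domains of valuative dimension two. For the general theory of non-Noetherian universally catenary domains, see \cite{BDF}.

\smallskip

{\it Third question. What happens for a local ring with finitely generated maximal ideal $M$?} This is the setting of \cite{Olb}, and here we assume nothing about the spectrum. By a theorem of Cohen \cite{Cohen} the completion is Noetherian, so $R$ is Noetherian precisely when $\bigcap_k(I+M^k)=I$ for all ideals $I$. Theorem~\ref{local} shows that {\it $R$ satisfies the PIT universally precisely when}
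$$\bigcap_{k>0}(I+M^k)\subseteq \overline I\quad\text{\it for all ideals } I.$$
Thus the universal PIT is equivalent to Krull's Intersection Theorem up to integral closure. It is also equivalent to the assertion that every finitely generated $R$-algebra that is a domain has a Krull domain as its integral closure.

\smallskip

The main tool is Lemma~\ref{pole}, which turns an isolated zero in a finitely generated algebra into an element of the quotient field of the base with an isolated pole. It is an algebraic counterpart of Rossi's local maximum modulus principle \cite{Rossi}, and its proof is an elementary version of the cohomological argument used to contract components of a relative curve \cite[Section 6.7]{BLR}. For a recent study of the analogy between Shilov boundaries and Rees valuations, see Dine \cite{Dine}.

\medskip

{\it Notation and terminology.} Rings are commutative, and local rings need not be Noetherian. An {\it overring} of a domain is a ring between it and its quotient field. ``Finitely generated'' refers to the algebra structure when applied to ring extensions. The residue field at a prime $P$ is $\kappa(P)$, and if $Q$ lies over $P$, then $\td(Q/P)$ is the transcendence degree of $\kappa(Q)$ over $\kappa(P)$. A prime is {\it bad} if it is minimal over a principal ideal and has height at least two.

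A {\it valuation} $v$ on $R$ consists of a prime $\p$, its {\it support}, and a valuation overring $V$ of $R/\p$. Its {\it center} is the contraction to $R$ of the maximal ideal $\m_V$, and its {\it rank} is $\dim V$. We put $v(a)=\infty$ for $a\in\p$, and $v(I)$ is the least value on a finitely generated ideal $I$. The {\it valuative height} of $P$ is the supremum of the ranks of the valuations with center $P$.

In a ring with Noetherian spectrum, primes satisfy the ascending chain condition, each ideal has finitely many minimal primes, and each prime is the radical of a finitely generated ideal. By Prime Avoidance, a prime of finite height $h$ is minimal over $h$ elements. Localizations and finitely generated algebras again have Noetherian spectrum \cite{OP}.

\section{Isolated prime ideals}

This section contains the constructions that move information from a finitely generated algebra back to the base ring. We rely on some standard valuation theory, for which see \cite{Gilmer} and \cite[Chapters 1 and 6]{SH}.

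If $I$ is finitely generated, then $a\in\overline I$ if and only if $v(a)\geq v(I)$ for all valuations $v$ on $R$. Integral closure of ideals commutes with localization. Every finite chain of primes in a domain is contracted from a valuation overring centered on the largest member of the chain. Finally, composition of valuations allows us to change a valuation $v$ in each of the following ways, {\it while preserving every strict inequality $v(a)<v(b)$.}
\begin{itemize}
\item[(C1)] If $\p_0\subsetneq\cdots\subsetneq\p_h$ is a chain ending in the support, we can move the support to $\p_0$, keep the center, and raise the rank by at least $h$.
\item[(C2)] We can keep the support and move the center to any larger prime.
\item[(C3)] If $v$ has center $P$ and its residue field has transcendence degree at least $e$ over $\kappa(P)$, we can keep the support and center and raise the rank by at least $e$.
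\end{itemize}

\begin{lemma}\label{centers}
Let $R$ be a ring, let $a\in R$ and let $I=(a_1,\ldots,a_n)R$.
\begin{itemize}
\item[(1)] The primes containing $(\overline I:a)$ are the centers of the valuations $v$ for which $v(a)<v(I)$.
\item[(2)] Suppose $(a,I)$ isolates $P$, and $v$ has support $\p$, center $P$ and $v(a)<v(I)$. Then the center $Q$ of $v$ on $S=(R/\p)[a_1/a,\ldots,a_n/a]$ is minimal over $(a_1/a,\ldots,a_n/a)S$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $v(a)<v(I)$ and $ba\in\overline I$, then $v(b)>0$. Conversely, if $P\supseteq(\overline I:a)$, then $a$ is not integral over $IR_P$. Hence $v(a)<v(I)$ for a valuation on $R_P$, and (C2) moves its center to $P$.

(2) Let $Q'\subseteq Q$ be a prime containing all the $a_i/a$. A valuation overring of $S$ centered on $Q'$ gives a valuation $v'$ on $R$ with $v'(a)<v'(I)$ and center inside $P$. By (1), $Q'$ lies over $P$. Since $S/(a_1/a,\ldots,a_n/a)$ is a homomorphic image of $R$, we get $Q'=Q$.
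\end{proof}

In the next proof we use Zariski's Main Theorem in the following form \cite[Tag 00Q9]{Stacks}. If $S$ is a finitely generated $A$-algebra, $A'$ is the integral closure of $A$ in $S$, and $Q$ is a prime of $S$ that is an isolated point of its fiber over $A$, then $A'[1/g]=S[1/g]$ for some $g\in A'\setminus Q$.

\begin{lemma}\label{pole}
Let $R$ be a local domain whose maximal ideal $M\neq0$ is the radical of a finitely generated ideal. Let $R\subseteq S$ be a finitely generated extension of domains, with quotient fields $K\subseteq L$. Suppose $Q$ is a prime of $S$ that lies over $M$, is minimal over a principal ideal, and has $\td(Q/M)=0$. Then
\begin{itemize}
\item[(1)] $L$ is algebraic over $K$.
\item[(2)] For each valuation overring $W$ of $S$ centered on $Q$, there is $u\in K\setminus W$ that is integral over $R[1/x]$ for every nonzero $x\in M$.
\end{itemize}
\end{lemma}

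\begin{proof}
Write $M=\sqrt{(x_1,\ldots,x_r)}$, and let $Q$ be minimal over $zS$; note that $z\neq0$. The domain $S/Q$ is algebraic over $R/M$, so $Q$ is maximal. It is therefore both minimal and maximal in the fiber $S/(M,z)S$ of $S$ over $A=R[z]$. Choose $A'$ and $g$ as in Zariski's Main Theorem. There are $N>0$ and $s\in S\setminus Q$ with $sx_j^N\in zS$ for all $j$. After multiplying $s$ by a power of $g$, we have
\begin{equation}\label{eq:s}
s\in A'\setminus Q\qquad\text{and}\qquad x_j^N\,s/z\in A'\quad (1\leq j\leq r).
\end{equation}
We next correct $s/z$ so that it has no pole where $z$ is infinite.

Let $s^m+f_1(z)s^{m-1}+\cdots+f_m(z)=0$ with $f_i\in R[Z]$. Let $R_0$ be the subring of $R$ generated by the coefficients of the $f_i$; it is Noetherian. Choose a positive integer $k$ bounding the degrees of the $f_i$, and set
$$C=R_0[z,1/z,s],\qquad C_+=R_0[z,s],\qquad C_-=R_0[1/z,s/z^k].$$
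Then $C_+\subseteq A'$, and $C_-$ is integral over $R_0[1/z]$. As an $R_0$-module, $C$ is spanned by the $s^jz^i$ with $0\leq j<m$ and $i\in\mathbb Z$. Such an element lies in $C_+$ if $i\geq0$ and in $C_-$ if $i\leq -kj$. Hence $C/(C_++C_-)$ is a Noetherian $R_0$-module. Considering the images of the powers of $s/z$ in this module, we find a monic polynomial $f$ of positive degree over $R_0$ such that
$$f(s/z)=\beta+w,\qquad \beta\in C_+,\quad w\in C_-.$$

Let $W$ be a valuation overring of $S$ centered on $Q$. Since $s/z\notin W$ and $f$ is monic, $f(s/z)\notin W$. Thus $w\notin W$. On the other hand, let $U$ be any valuation ring of $L$ containing $R$. If $1/z\in U$, then $w\in C_-\subseteq U$. If $z\in U$ and $U$ is not centered on $M$, then $A'\subseteq U$ and some $x_j$ is a unit of $U$, so $s/z\in U$ by \eqref{eq:s}, and again $w\in U$. It follows that $w$ is integral over $R[1/x]$ for every nonzero $x\in M$. In particular, $w$ is algebraic over $K$.

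(1) Since $A'[1/g]=S[1/g]$, the field $L$ is algebraic over $K(z)$. If $z$ were transcendental over $K$, hence over $K(w)$, then $W\cap K(w)$ would extend to a valuation ring $U$ of $L$ containing $1/z$. We would then have $w\in U\cap K(w)\subseteq W$, a contradiction.

(2) The coefficients of the minimal polynomial of $w$ over $K$ are integral over each $R[1/x]$. Since $W$ is integrally closed and $w\notin W$, one of them lies outside $W$. Take it as $u$.
\end{proof}

For overrings we can allow a transcendental residue field extension, at the cost of one generator for each degree of transcendence.

\begin{proposition}\label{isolate}
Let $R$ be a domain, and let $P\neq0$ be a prime that is minimal over a finitely generated ideal. Let $S$ be a finitely generated overring of $R$, and let $Q$ be a prime of $S$ that lies over $P$ and is minimal over a principal ideal. Put $e=\td(Q/P)$. For each valuation $v$ on $S$ with support $0$ and center $Q$, there is a pair $(a,I)$ in $R$ that isolates $P$, with $v(a)<v(I)$ and with $I$ generated by $e+1$ elements.
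\end{proposition}

\begin{proof}
Write $PR_P=\sqrt{(x_1,\ldots,x_r)R_P}$ with all $x_j\neq0$. Choose $\tau_1,\ldots,\tau_e\in S$ whose residues form a transcendence basis of $\kappa(Q)$ over $\kappa(P)$, and let $A=R_P[\tau_1,\ldots,\tau_e]$. Because these residues are algebraically independent, $\q=QS_Q\cap A$ equals $PA$. Lemma~\ref{pole}, applied to $A_\q\subseteq A_\q[S]$, gives an element $u$ of the quotient field of $R$ that has $v(u)<0$ and is integral over each $A_\q[1/x_j]$. Multiplying $u$ by an element of $A\setminus\q$ does not change its value. We may therefore assume there is $N>0$ such that each $x_j^Nu$ is integral over $A$.

Write the coefficients of these $r$ equations of integral dependence as polynomials in the $\tau_i$ over $R_P$, and let $\ell>0$ bound their degrees. Let $U$ be a valuation overring of $R_P$, and let $\rho$ generate the $U$-module $(1,\tau_1,\ldots,\tau_e)U$. The coefficients lie in $\rho^\ell U$, and $1/\rho\in U$. Thus $x_j^Nu/\rho^\ell$ is integral over $U$, so that
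$$x_j^Nu\in\rho^\ell U=(1,\tau_1^\ell,\ldots,\tau_e^\ell)U.$$
Choose $0\neq c\in R$ such that $a=cu$ and all the $c\tau_i^\ell$ lie in $R$, and put $I=(c,c\tau_1^\ell,\ldots,c\tau_e^\ell)R$. Then $v(a)<v(c)=v(I)$, so $P\supseteq(\overline I:a)$ by Lemma~\ref{centers}. Also, each $x_j^Na$ is integral over $IR_P$. Hence $(a,I)$ isolates $P$.
\end{proof}

The next lemma lets us pass to homomorphic images. The choice of $b$ in its proof is adapted from the Noetherian argument in \cite[Theorem 15.6]{Ma}.

\begin{lemma}\label{quotient}
Let $R$ be a ring with Noetherian spectrum that satisfies the Rank Criterion. Then $R/\p$ satisfies the Rank Criterion for every prime $\p$.
\end{lemma}

\begin{proof}
The case $a=1$ of the criterion shows that $h=\hgt\p$ is finite. Choose $y_1,\ldots,y_h$ such that $\p$ is minimal over $Y=(y_1,\ldots,y_h)R$. Let $I$ be an $n$-generated ideal of $R$, and suppose the image of $(a,I)$ in $R/\p$ isolates $P/\p$. Let $v$ be a valuation on $R/\p$ with center $P/\p$ and $v(a)<v(I)$. We view $v$ as a valuation on $R$, and by (C1) we may assume its support is $\p$.

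Write $P=\sqrt{(x_1,\ldots,x_r)}$. There are $s\notin P$ and $N>0$ such that, with $\xi_j=sx_j^N$, each $\xi_ja$ is integral over $I$ modulo $\p$. So there are $m>0$ and $c_{ij}\in I^i$ with
$$F_j:=(\xi_ja)^m+c_{1j}(\xi_ja)^{m-1}+\cdots+c_{mj}\in\p\qquad(1\leq j\leq r).$$
Choose $b\notin\p$ and $\ell>0$ such that $bF_j^\ell\in Y$ for all $j$, and put
$$a'=ba^{m\ell},\qquad I'=Y+ba^{m\ell-1}I.$$
The ideal $I'$ is generated by $h+n$ elements, and $v(a')<v(I')$.

We claim that $(a',I')$ isolates $P$. Let $w$ be a valuation on $R$ with center inside $P$ and $w(a')<w(I')$. Then $w(a')<\infty$ and $w(a)<w(I)$. If $w(x_j)=0$ for some $j$, then $w(\xi_j)=0$ and $w(F_j)=mw(a)$. This gives $w(I')\leq w(Y)\leq w(bF_j^\ell)=w(a')$, a contradiction. Therefore $w$ has center $P$, and the claim follows from Lemma~\ref{centers}(1).

By (C1) there is a valuation $w$ with center $P$, with $w(a')<w(I')$, and of rank at least $h+\operatorname{rank}v$. The Rank Criterion in $R$ yields $h+\operatorname{rank}v\leq h+n$.
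\end{proof}

We also need a well-known valuative form of flattening.

\begin{lemma}\label{flat}
Let $R\subseteq S$ be a finitely generated extension of domains, and let $W$ be a valuation overring of $S$. There are finitely generated overrings $A$ of $R$ and $B$ of $S$ such that $A\subseteq B\subseteq W$ and $B$ is flat over $A$.
\end{lemma}

\begin{proof}
Let $V$ be the intersection of $W$ with the quotient field of $R$. The finitely generated $V$-algebra $V[S]$ is torsion-free, hence flat, hence finitely presented \cite[Tag 053E]{Stacks}. Now $V$ is the directed union of its finitely generated $R$-subalgebras. So there are such a subalgebra $A$ and a flat, finitely presented $A$-algebra $B$ with $B\otimes_AV\cong V[S]$ \cite[11.2.6]{EGA}. By flatness, $B$ embeds in $V[S]$. These properties persist when we enlarge $A$ and change base, and for $A$ large enough, $B$ contains the generators of $S$.
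\end{proof}

\section{Universal principal ideal theorems}

In this section we prove that the Rank Criterion is equivalent to the universal PIT. The first two lemmas are classical for Noetherian rings. We include the proofs to show that they use no chain condition.

\begin{lemma}\label{height}
If every homomorphic image of a ring $S$ satisfies the PIT, then $S$ satisfies the Height Theorem.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of generators, the case $n=0$ being trivial. We may assume $S$ is local with maximal ideal $Q=\sqrt{(z_1,\ldots,z_n)}$. By Zorn's Lemma, each nonmaximal prime lies in a prime $Q'$ that is maximal among the nonmaximal primes. Say $z_n\notin Q'$. Then there are $k>0$ and $y_i\in Q'$ with $z_i^k\in y_i+z_nS$ for $i<n$. The PIT in $S/(y_1,\ldots,y_{n-1})$ shows that $Q'$ is minimal over $(y_1,\ldots,y_{n-1})$. So $\hgt Q'\leq n-1$, and $\hgt Q\leq n$.
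\end{proof}

\begin{lemma}\label{inequality}
Let $A$ be a domain that satisfies the Height Theorem universally, and let $P$ be a prime minimal over $n$ elements. If $A\subseteq B$ is a finitely generated extension of domains and $Q$ is a prime of $B$ over $P$, then
$$\hgt Q+\td(Q/P)\leq n+\td_AB.$$
In particular, $P$ has valuative height at most $n$.
\end{lemma}

\begin{proof}
Write $B=A[X_1,\ldots,X_m]/\q$, so that $\hgt\q=m-\td_AB$. The preimage $Q^*$ of $Q$ gives a prime of height $m-\td(Q/P)$ in $\kappa(P)[X_1,\ldots,X_m]$. Hence $Q^*$ is minimal over $n+m-\td(Q/P)$ elements, and the inequality follows from $\hgt\q+\hgt Q\leq\hgt Q^*$. If a valuation overring of $A$ centered on $P$ has rank at least $r$, then its center on a suitable finitely generated overring has height at least $r$. So $r\leq n$, and by (C1) this proves the last assertion.
\end{proof}

\begin{lemma}\label{rankone}
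Let $A$ be a domain whose finitely generated overrings satisfy the PIT. If $P$ is minimal over a principal ideal of $A$, then every valuation overring $V$ of $A$ centered on $P$ has rank at most one.
\end{lemma}

\begin{proof}
Suppose $V$ has a prime $\n$ with $0\subsetneq\n\subsetneq\m_V$, and choose $s\in\m_V\setminus\n$. The center $Q$ of $V$ on $A[s]$ has height at least two. Let $Q'\subseteq Q$ be a prime containing $s$. Since $Q'\neq0$ and $\hgt P\leq1$, it lies over $P$. As $A[s]/(s)$ is a homomorphic image of $A$, we have $Q'=Q$. Thus $Q$ is bad, a contradiction.
\end{proof}

The following lemma is a relative version of the Artin--Tate theorem that a Noetherian domain whose quotient field is obtained by inverting one element has dimension at most one \cite{AT}.

\begin{lemma}\label{artintate}
Let $R$ be a local domain with Noetherian spectrum and maximal ideal $M\neq0$, and suppose its finitely generated overrings satisfy the PIT. Let $R\subseteq S$ be a finitely generated extension of domains. If $Q$ is a prime of $S$ such that every nonzero prime inside $Q$ lies over $M$, then $\hgt Q\leq1$.
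\end{lemma}

\begin{proof}
We use the following observation twice.

\smallskip

$(*)$ {\it Let $P\neq0$ be a prime in a domain with Noetherian spectrum, and suppose $P$ contains no bad prime. If $x\neq0$ lies in every nonzero prime inside $P$, then $P$ is minimal over $x$.}

\smallskip

\noindent Indeed, otherwise there is $y\in P$ outside the finitely many minimal primes of $x$ that lie in $P$. A prime inside $P$ minimal over $y$ is nonzero, so it contains $x$. It then properly contains one of these minimal primes, and so is bad.

Suppose there is a chain of primes $0\subsetneq F\subsetneq Q$. Choose a valuation overring $W$ of $S$ with center $Q$ and with a prime $\n$ over $F$. Let $K$ be the quotient field of $R$, let $V=W\cap K$, and fix $0\neq x\in M$. Nonzero primes of an overring of $S$ contract to nonzero primes of $S$. Hence in any ring between $S$ and $W$, each nonzero prime inside the center of $W$ contains $x$.

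We claim first that $V$ has rank one. Take $A\subseteq B\subseteq W$ as in Lemma~\ref{flat}, and let $P$ be the center of $W$ on $A$. By Going Down for $A\subseteq B$, every nonzero prime inside $P$ contains $x$. So $P$ is minimal over $x$ by $(*)$, and Lemma~\ref{rankone} proves the claim.

Now let $T=V[S]$, a domain with Noetherian spectrum, and let $Q'$ be the center of $W$ on $T$. We claim next that $Q'$ contains no bad prime. Let $\q\subseteq Q'$ be a nonzero prime that is minimal over a principal ideal. It contains $x$, so it lies over $\m_V$. Choose $\tau_1,\ldots,\tau_e\in T$ whose residues form a transcendence basis of $\kappa(\q)$ over $V/\m_V$, and let $U$ be the localization of $V[\tau_1,\ldots,\tau_e]$ at the contraction of $\q$. A polynomial in the $\tau_i$ over $V$ with a unit coefficient lies outside $\q$. Thus every element of $U$ is a unit times an element of $V$, and $U$ is a valuation ring of rank one. By Lemma~\ref{pole}(1), applied to $U\subseteq U[T]$, the quotient field of $T$ is algebraic over that of $U$. Every valuation overring of $T$ centered on $\q$ dominates $U$, and therefore has rank one. Hence $\hgt\q=1$, as claimed.

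By $(*)$, $Q'$ is minimal over $x$. But $x\in\n\cap T\subsetneq Q'$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For a ring $R$ with Noetherian spectrum, the following are equivalent.
\begin{itemize}
\item[(1)] $R$ satisfies the PIT universally.
\item[(2)] $R$ satisfies the Height Theorem universally.
\item[(3)] $R$ satisfies the Rank Criterion.
\item[(4)] For each prime $\p$ of $R$, every finitely generated overring of $R/\p$ satisfies the PIT.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Apply Lemma~\ref{height} to each finitely generated $R$-algebra.

(2) $\Rightarrow$ (3) Let $a$, $I$, $n$ and $v$ be as in the Rank Criterion. By Lemma~\ref{centers}(2), the center of $v$ on some finitely generated $R$-algebra that is a domain is minimal over $n$ elements. So $v$ has rank at most $n$ by Lemma~\ref{inequality}.

(3) $\Rightarrow$ (4) By Lemma~\ref{quotient} we may assume $R$ is a domain and $\p=0$. Suppose a finitely generated overring $S$ has a bad prime $Q$. Let $P=Q\cap R$, which is nonzero, and let $e=\td(Q/P)$. Choose a valuation $v$ on $S$ with support $0$, center $Q$ and rank at least two. Proposition~\ref{isolate} gives a pair $(a,I)$ that isolates $P$, where $I$ has $e+1$ generators and $v(a)<v(I)$. By (C3) there is a valuation $w$ on $R$ with center $P$, with $w(a)<w(I)$, and of rank at least $e+2$. This contradicts (3).

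(4) $\Rightarrow$ (1) Suppose some finitely generated $R$-algebra has a bad prime. We first choose a minimal such situation.

By (4), all homomorphic images of $R$ satisfy the PIT, so the primes of $R$ have finite height by Lemma~\ref{height}. We can therefore choose a prime of $R$ that is minimal among the contractions of bad primes of finitely generated $R$-algebras. Localizing at this prime preserves (4). So we may assume $R$ is local with maximal ideal $M$, and that
\begin{itemize}
\item[(a)] every bad prime of a finitely generated $R$-algebra lies over $M$.
\end{itemize}
By the ascending chain condition on primes, there is a finitely generated $R$-algebra $S$ that is a domain, has a bad prime $Q$, and is such that
\begin{itemize}
\item[(b)] $S/G$ satisfies the PIT for every nonzero prime $G$ of $S$.
\end{itemize}
Replacing $R$ with its image, we may assume $R\subseteq S$. Since $S$ is not Noetherian, $M\neq0$. Let $Q$ be minimal over $zS$. After inverting an element outside $Q$, we may also assume $Q=\sqrt{zS}$. There are two cases.

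Suppose first that $\td(Q/M)=0$. Let $W$ be a valuation overring of $S$ with center $Q$ and rank at least two, and let $V$ be its intersection with the quotient field of $R$. By Lemma~\ref{pole}(1), $V$ also has rank at least two. Take $u$ as in Lemma~\ref{pole}(2), and let $A=R[1/u]\subseteq V$. For each nonzero $x\in M$, the element $u$ is integral over $A[1/x]$, so $1/u$ is a unit of $A[1/x]$. Hence every prime of $A$ containing $1/u$ contains $M$. The center of $V$ on $A$ is thus the maximal ideal $(M,1/u)A$, and it is minimal over $1/u$. This contradicts Lemma~\ref{rankone}.

Suppose now that some $\tau\in S$ has transcendental residue in $S/Q$ over $k=R/M$. By Lemma~\ref{artintate}, there is a prime $F$ with $0\subsetneq F\subsetneq Q$ that does not contain $M$. For each monic irreducible $\varphi\in k[X]$, fix a lift to $R[X]$, and let $g_\varphi\in S$ be its value at $\tau$. Then $g_\varphi\notin Q$. The image of the dominant map $\operatorname{Spec}S/Q\to\operatorname{Spec}k[X]$ defined by $\tau$ contains a nonempty open set, so $Q+g_\varphi S\neq S$ for all but finitely many $\varphi$. Also, each of the finitely many minimal primes of $F+MS$ contains $g_\varphi$ for at most one $\varphi$. As there are infinitely many $\varphi$, we can choose $g=g_\varphi$ that lies in no minimal prime of $F+MS$ and has $Q+gS\neq S$.

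Let $Q'$ be minimal over $Q+gS$; it is then minimal over $(z,g)S$. Let $F'\subseteq Q'$ be minimal over $F+gS$. By (b), no prime lies strictly between $F$ and $F'$. This has two consequences. First, $F'\neq Q'$, because $F\subsetneq Q\subsetneq Q'$. Second, $F'$ does not contain $M$, since otherwise it would be a minimal prime of $F+MS$ containing $g$. By (a), $F'$ is not bad. But $0\subsetneq F\subsetneq F'$, so $F'$ is not minimal over $gS$. Choose a prime $G$ with $g\in G\subsetneq F'$. Then $G\neq0$, and $Q'/G$ is minimal over the image of $z$. The chain $G\subsetneq F'\subsetneq Q'$ shows that $Q'/G$ is bad, contrary to (b).
\end{proof}

\begin{corollary}
If a ring with Noetherian spectrum satisfies the Rank Criterion, then so does every finitely generated algebra over it.
\end{corollary}

\begin{proof}
Both the hypothesis of Theorem~\ref{main} and its statement (1) pass to finitely generated algebras.
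\end{proof}

\begin{remark}\label{spectrum}
Let $R=\mathbb Q[X_1,X_2,\ldots]$. A pair $(a,I)$ is defined over a polynomial ring in finitely many of the variables, and $(\overline I:a)$ and its minimal primes are extended from that ring. So $R_P$ is Noetherian for each isolated prime $P$, and $R$ satisfies the Rank Criterion. Yet every countable $\mathbb Q$-algebra is a homomorphic image of $R$. Thus Theorem~\ref{main} fails for arbitrary rings.
\end{remark}

\section{Universally catenary rings}

The Rank Criterion constrains only those valuations with center $P$ for which $v(a)<v(I)$. We show next that imposing the same bound on all valuations with center $P$ adds precisely universal catenarity. For Noetherian domains, where height and valuative height agree, the next theorem is due to Ratliff and McAdam \cite{R1,R2,McA}. The implication (2) $\Rightarrow$ (3) follows the method of \cite[Theorem 15.6]{Ma}.

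\begin{theorem}\label{ratliff}
For a domain $R$ with Noetherian spectrum, the following are equivalent.
\begin{itemize}
\item[(1)] If $I$ is generated by $n$ elements and $(a,I)$ isolates $P$, then $P$ has valuative height at most $n$.
\item[(2)] $R$ satisfies the PIT universally, and for each finitely generated extension of domains $R\subseteq S$ and each prime $Q$ of $S$, with $P=Q\cap R$,
$$\hgt Q+\td(Q/P)=\hgt P+\td_RS.$$
\item[(3)] Every finitely generated $R$-algebra is catenary and satisfies the PIT.
\item[(4)] Statement {\rm(1)} holds in every finitely generated $R$-algebra that is a domain.
\end{itemize}
\end{theorem}

\begin{proof}
Each of the four statements implies, by Theorem~\ref{main}, that $R$ satisfies the Height Theorem universally. So every prime of a finitely generated $R$-algebra has finite height, and a prime of height $h$ is minimal over $h$ elements.

(1) $\Rightarrow$ (2) For a prime $\q$ over $P$ in a finitely generated extension domain of $R$, put $\lambda(\q)=\hgt\q+\td(\q/P)$. Let $t=\td_RS$. Lemma~\ref{inequality} gives $\lambda(Q)\leq\hgt P+t$. For the reverse inequality we may assume $P\neq0$, since otherwise the formula is the one for affine domains over a field.

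Choose a valuation overring $W$ of $S$ centered on $Q$, and take $A\subseteq B\subseteq W$ as in Lemma~\ref{flat}. Let $P'$ and $Q'$ be the centers of $W$ on $A$ and $B$. We show that
\begin{equation}\label{eq:chain}
\lambda(Q)\geq\lambda(Q')\geq\lambda(P')+t\geq\hgt P+t.
\end{equation}
The first inequality is Lemma~\ref{inequality} for $S\subseteq B$.

For the second, let $d$ be the height of $Q'$ in the fiber $B\otimes_A\kappa(P')$. By Going Down, $\hgt Q'\geq\hgt P'+d$. The dimension of the fiber at $Q'$ is $d+\td(Q'/P')$. This is at least $t$, because the generic fiber has dimension $t$, and for a finitely generated algebra the dimension of the fiber at a point is upper semicontinuous \cite[Tag 00QH]{Stacks}. The second inequality follows.

For the third, let $P'$ be minimal over $y_1,\ldots,y_h$, where $h=\hgt P'\geq1$, and number these so that $y_1$ has least value in $W$. In $A[y_2/y_1,\ldots,y_h/y_1]$, choose a prime $\q$ minimal over $y_1$ and contained in the center of $W$. Then $\q$ lies over $P'$, and $\td(\q/P)\leq\lambda(P')-1$. By Proposition~\ref{isolate}, $P$ is isolated by a pair whose ideal has at most $\lambda(P')$ generators. So $\hgt P\leq\lambda(P')$ by (1), which proves \eqref{eq:chain}.

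(2) $\Rightarrow$ (3) It suffices to show that each $S=R[X_1,\ldots,X_m]$ is catenary. For this it suffices to show that $\hgt Q\leq\hgt P+1$ whenever $P\subsetneq Q$ are primes of $S$ with no prime between them. Let $P$ be minimal over $y_1,\ldots,y_h$, where $h=\hgt P$. There are $b\notin P$ and a finitely generated ideal $J$ with radical $P$ such that $bJ\subseteq(y_1,\ldots,y_h)$. Put $S'=S[y_1/b,\ldots,y_h/b]\subseteq S_P$. The map $S'\to\kappa(P)$ has image $S/P$ and kernel $(P,y_1/b,\ldots,y_h/b)S'$. This kernel is the radical of $(y_1/b,\ldots,y_h/b)S'$, since the latter ideal contains $J$.

Let $Q'$ be the preimage of $Q/P$ in $S'$. For any $x\in Q\setminus P$, the prime $Q'$ is minimal over $x,y_1/b,\ldots,y_h/b$, so $\hgt Q'\leq h+1$. Since $Q'$ lies over $Q$ and $\kappa(Q')=\kappa(Q)$, the formula in (2), applied to both $S$ and $S'$, gives $\hgt Q=\hgt Q'$.

(3) $\Rightarrow$ (4) Let $S$ be a finitely generated $R$-algebra that is a domain, and suppose $(a,I)$ isolates the prime $P$ of $S$, where $I=(a_1,\ldots,a_n)$. By Lemma~\ref{centers} and (C1), the ring $S[a_1/a,\ldots,a_n/a]$ has a prime $Q$ over $P$ that is minimal over the $a_i/a$. So $\hgt Q\leq n$. Map $S[X_1,\ldots,X_n]$ onto this ring by $X_i\mapsto a_i/a$. The kernel has height $n$, and the preimage $(P,X_1,\ldots,X_n)$ of $Q$ has height at least $\hgt P+n$. Since the polynomial ring is a catenary domain, $\hgt P\leq\hgt Q\leq n$. Thus $P$ is minimal over $n$ elements, and Lemma~\ref{inequality} bounds its valuative height by $n$.

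(4) $\Rightarrow$ (1) Take the algebra to be $R$.
\end{proof}

\begin{corollary}
Let $R$ be a Krull domain whose valuation overrings have rank at most two. Then every finitely generated $R$-algebra is catenary and satisfies the Height Theorem.
\end{corollary}

\begin{proof}
We may assume $R$ is local. Every proper closed subset of its spectrum is then finite, so the spectrum is Noetherian. Statement (1) of Theorem~\ref{ratliff} is immediate for $I=0$ and for $n\geq2$. If $I$ is a nonzero principal ideal, then $\overline I=I$, and $R_P$ is a DVR for every prime $P$ minimal over $(I:a)$. Now apply Theorems~\ref{ratliff} and~\ref{main}.
\end{proof}

\section{Local rings with finitely generated maximal ideal}

We turn to the rings studied in \cite{Olb}. Let $R$ be local with finitely generated maximal ideal $M$. Its $M$-adic completion $\widehat R$ is a Noetherian local ring \cite[Theorem 3]{Cohen}, and $\widehat R/M^k\widehat R=R/M^k$ for all $k$. Krull's Intersection Theorem in $\widehat R$ therefore gives
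\begin{equation}\label{eq:closure}
\bigcap_{k>0}(I+M^k)=I\widehat R\cap R
\end{equation}
for every ideal $I$, where ``$\cap R$'' denotes contraction.

The first step in the proof of the next lemma shows that $R\to N$ is universally subtrusive in the sense of Picavet \cite{Picavet}. For such maps, and their known connection with integral closure, see also Rydh \cite{Rydh}.

\begin{lemma}\label{descent}
Let $R\to N$ be a ring homomorphism with $N$ Noetherian, and suppose $IN\cap R\subseteq\overline I$ for every finitely generated ideal $I$ of $R$. If $S$ is a finitely generated $R$-algebra that is a domain, then its integral closure $\overline S$ is a Krull domain.
\end{lemma}

\begin{proof}
We claim that if $W$ is a valuation domain and an $R$-algebra, then $N$ maps as an $R$-algebra to a faithfully flat $W$-algebra $E$. Let $\p$ be the kernel of $R\to W$, let $K=\kappa(\p)$, and let $V=W\cap K$, with valuation $v$. The image $E_0$ of $N\otimes_RV$ in $N\otimes_RK$ is torsion-free, hence flat, over $V$. Suppose $\m_VE_0=E_0$. Then $1=\sum_j\nu_j\otimes(a_j/a)$ in $N\otimes_RK$, where $\nu_j\in N$, $a\in R\setminus\p$, $a_j\in R$ and $v(a_j)>v(a)$. Clearing denominators gives $b\in R\setminus\p$ with $ba\in IN$, where $I$ is generated by the $ba_j$ and finitely many elements of $\p$. Then $ba\in\overline I$ while $v(ba)<v(I)$, a contradiction. So $E_0$ is faithfully flat over $V$, and $E=E_0\otimes_VW$ proves the claim.

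Let $L$ be the quotient field of $S$. The ring $T=N\otimes_RS$ is Noetherian. Let $\q_1,\ldots,\q_r$ be those of its minimal primes that contract to $0$ in $S$, and let $T_i$ be the integral closure of $T/\q_i$. By the Mori--Nagata Theorem, the integral closure of a Noetherian domain is a Krull domain \cite[(33.10)]{Na}. Hence each $L\cap T_i$ is a Krull domain, and it is enough to prove that $\overline S=\bigcap_i(L\cap T_i)$.

The inclusion $\subseteq$ is clear. Let $u\in L\setminus\overline S$, choose a valuation overring $W$ of $S$ with $1/u\in\m_W$, and take $E$ as in the claim. By faithful flatness, $E$ has primes $\n_0\subseteq\n$ lying over $0\subseteq\m_W$. The kernel of $T\to E/\n_0$ contracts to $0$ in $S$, so it contains some $\q_i$. If $u$ were integral over $T/\q_i$, it would be integral over $E/\n_0$, and $1/u$ would be a unit of $E/\n_0$. Since $1/u\in\n$, we conclude that $u\notin T_i$.
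\end{proof}

\begin{theorem}\label{local}
If $R$ is a local ring whose maximal ideal $M$ is finitely generated, then the following are equivalent.
\begin{itemize}
\item[(1)] $R$ satisfies the PIT universally.
\item[(2)] $R$ satisfies the Height Theorem universally.
\item[(3)] For each minimal prime $\p$ of $R$, every finitely generated overring of $R/\p$ satisfies the PIT.
\item[(4)] $\bigcap_{k>0}(I+M^k)\subseteq\overline I$ for every ideal $I$ of $R$.
\item[(5)] The integral closure of every finitely generated $R$-algebra that is a domain is a Krull domain.
\item[(6)] $R$ has Noetherian spectrum and satisfies the Rank Criterion.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Lemma~\ref{height}, and (2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (4) Let $a\in\bigcap_k(I+M^k)$. By \eqref{eq:closure} we may assume $I$ is finitely generated. Suppose $a\notin\overline I$. By Lemma~\ref{centers} and (C1), there is a valuation $v$ with center $M$ and $v(a)<v(I)$ whose support $\p$ is a minimal prime. We work in $D=R/\p$, where $a\neq0$.

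The finitely generated fractional ideal $J=MD+a^{-1}ID$ is nonzero, since $a\in ID+MD$. All its elements have positive value. Choose $y\in J$ of least value, and let $S=D[y,y^{-1}J]$. Then $S$ lies in the valuation ring of $v$, so $y$ is a nonunit of $S$. Moreover, $MS\subseteq yS$ and $IS\subseteq ayS$. Let $Q$ be a minimal prime of $yS$. For each $k$ we have $a\in ayS_Q+y^kS_Q$, and hence $a\in y^kS_Q$. By (3), $S_Q$ is a one-dimensional local domain, so $y^k\in aS_Q$ for some $k$. This gives $y^k\in y^{k+1}S_Q$, a contradiction.

(4) $\Rightarrow$ (5) By \eqref{eq:closure}, Lemma~\ref{descent} applies with $N=\widehat R$.

(5) $\Rightarrow$ (1) If (1) fails, some finitely generated $R$-algebra $S$ that is a domain has a bad prime $Q$. By Going Up, $\overline S$ has a prime of height at least two over $Q$. By Incomparability, this prime is minimal over the same element as $Q$. This is impossible in a Krull domain.

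Finally, (4) and \eqref{eq:closure} imply that every radical ideal of $R$ is contracted from $\widehat R$, so that $R$ has Noetherian spectrum. The equivalence of (6) with the other statements now follows from Theorem~\ref{main}.
\end{proof}

A {\it generalized local ring} in Cohen's sense is a local ring whose maximal ideal $M$ is finitely generated and satisfies $\bigcap_kM^k=0$. Such a ring satisfies statement (4) for $I=0$. The theorem explains why it can nevertheless violate the PIT: this happens only when (4) fails for some other ideal. We close with two generalized local domains, one on each side of the dividing line. The second is similar in spirit to the two-dimensional example of \cite{ADEH}.

\begin{example}\label{example}
Let $V_0\subsetneq V_1$ be DVRs with a common uniformizer $x$ and the same residue field. Put $T=V_1[[y]]$ and $R=V_0+yT$. Since $T=R+xT$, we have $yT=yR+x^kyT$ for all $k$. Hence $R$ is a generalized local domain with maximal ideal $M=(x,y)R$, and
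$$yR\subsetneq yT\subseteq\bigcap_{k>0}(yR+M^k).$$
In particular, $R$ is not Noetherian.

\begin{itemize}
\item[(1)] {\it A non-Noetherian ring satisfying the conditions of Theorem~\ref{local}.} Suppose $V_1$ is integral over $V_0$. For instance, take $V_0=F^p[[x]][F]$ and $V_1=F[[x]]$, where $F$ is a field of characteristic $p$ with $[F:F^p]=\infty$ \cite[Appendix, Example 3]{Na}. Then $T=R+V_1$ is integral over $R$. For each ideal $I$ of $R$, Krull's Intersection Theorem in $T$ and \cite[Proposition 1.6.1]{SH} give $\bigcap_k(I+M^k)\subseteq IT\cap R\subseteq\overline I$.

\item[(2)] {\it The case $a=1$ of the Rank Criterion does not suffice.} Let $F$ be any field, let $V_1=F[t]_{(t)}$, and let $V_0=F[x]_{(x)}$ with $x=t(t-1)$. The finite extension $R[t]=V_0[t]+yT$ has two maximal ideals, $\n_0=(t)+yT$ and $\n_1=(t-1)+yT$. Since $yT=(t-1)yT$, we have $\n_1=(t-1)R[t]$. As $\n_1$ properly contains the nonzero prime $yT$, it is bad.

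On the other hand, $R[t]_{\n_0}=T$. Each element of $T\setminus yT$ is a unit of $T$ times an element of $t^j+yT$ for some $j\geq 0$, so $R[t]_{\n_1}$ contains the rank two valuation ring $F[t]_{(t-1)}+yT_{(y)}$. Therefore every valuation overring of $R$ has rank at most two, and each nonzero nonmaximal prime of $R$ has valuative height one. Also, $M$ is not minimal over a principal ideal, because the maximal ideal $MT$ of $T$ is not. Thus $R$ satisfies the Rank Criterion for $a=1$. Its spectrum is Noetherian, being the union of the spectra of $R/yT=V_0$ and $R[1/y]=T[1/y]$.
\end{itemize}
\end{example}

\end{document}
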